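\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Thom}{Thom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The equivariant $K$-theory of $\Omega SU(2)$]{An elementary computation of the equivariant $K$-theory of the based loop group of $SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=SU(2)$ act by conjugation on its space $\Omega G$ of continuous based loops. Harada, Jeffrey and Selick proved that $K^*_G(\Omega G)$ can be computed from the polynomial loops, and that it is a countable product of copies of $R(G)$ in even degrees. We give a short proof of their theorem, valid for every closed subgroup of $G$. A normal form for products of one-parameter subgroups yields both the filtration quotients of the polynomial loops and an explicit equivariant homotopy inverse to their inclusion in $\Omega G$. Apart from three standard properties of equivariant $K$-theory, the proof uses only $2\times2$ matrices and point-set topology.
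\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=SU(2)$, and let $\Omega G$ be the space of continuous maps $f\colon S^1\to G$ with $f(1)=1$, on which $G$ acts by pointwise conjugation. Write $\Omega_{\poly,r}G$ for the subspace of loops of the form $f(z)=\sum_{j=-r}^r a_jz^j$, where the $a_j$ are complex $2\times2$ matrices, and $\Omega_{\poly}G$ for the direct limit of these subspaces. The purpose of this paper is to give an elementary proof of the following result. The cases where $H$ is $G$ or its maximal torus $T$ make up the main theorem of Harada, Jeffrey and Selick \cite[Theorem~1.1]{HJS}.

\begin{theorem}\label{thm:main}
Let $H$ be a closed subgroup of $G=SU(2)$. There are isomorphisms of $R(H)$-modules
\[
K^q_H(\Omega G)\cong K^q_H(\Omega_{\poly}G)\cong\varprojlim_r K^q_H(\Omega_{\poly,r}G)\cong
\begin{cases}\prod_{r=0}^\infty R(H)&\text{if $q$ is even,}\\ 0&\text{if $q$ is odd,}\end{cases}
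\]
of which the first two are given by restriction.
\end{theorem}

The difficulty lies in the first isomorphism. Following Pressley and Segal \cite{PS}, the proof in \cite{HJS} embeds the piecewise smooth loops in the Grassmannian of a Hilbert space and stratifies them using Fredholm operators. It then compares neighbourhoods of the strata with their polynomial counterparts, and quotes a separate theorem to pass from piecewise smooth to continuous loops. Computations by Kac--Moody and fixed-point methods, such as \cite{KK,HHH} and the recent \cite{Low}, take place on the polynomial loops, so they too need a comparison theorem in order to apply to $\Omega G$.

Without the group action, that comparison is a theorem of Quillen and of Garland and Raghunathan \cite{GR}. Quillen's proof, as presented by Mitchell \cite{Mit} and by Kramer \cite[7.13--7.14]{Kra}, is the earlier work closest to ours. It identifies a space of ``special paths'' in $G$ with a topological Bruhat--Tits building, shows that the building is contractible, and compares the special paths with all paths as bundles over $G$. We borrow both this space and the idea of the comparison. Our contribution is to carry the argument out for $SU(2)$ by direct formulas which commute with conjugation. No Grassmannian, building, or Bruhat or Iwasawa decomposition is needed. Since the homotopy inverse is written down, we also need no equivariant CW structures, no Whitehead theorem, and no prior knowledge of the topology of $\Omega S^3$.

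The plan is as follows. Section~\ref{sec:classical} lists the facts that we quote. In Section~\ref{sec:paths} we define the special paths as products of one-parameter subgroups, and read off a normal form from the term of highest frequency. In Section~\ref{sec:thom} the normal form shows that $\Omega_{\poly}G$ is built by attaching disc bundles over $\PP^1$, which determines its $K$-theory as in \cite{HJS}. It also shows that the space of special paths is built by attaching cylinders on such bundles, each with one end left free. In Section~\ref{sec:equiv} we collapse these cylinders and deduce that $\Omega_{\poly}G\simeq_G\Omega G$. Section~\ref{sec:proof} completes the proof.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $T\subset G$ is the diagonal torus, $W$ is the Weyl group, $R(H)$ is the complex representation ring of $H$, and $I=[0,1]$.
\item $PG$ is the topological group of continuous paths $\gamma\colon I\to G$ with $\gamma(0)=1$, with the uniform topology and the conjugation action of $G$. Products and inverses of paths are always \emph{pointwise}. We say that $\gamma$ \emph{ends at} $\gamma(1)$.
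\item Putting $z=e^{2\pi it}$ identifies $\Omega G$ with the subgroup of paths ending at $1$.
\item $\Omega_{\poly}G$ has the direct limit topology. This is the usual convention, and is implicit in the use of the Milnor sequence in \cite{HJS}.
\item $\PP^1=G/T$ is the space of lines in $\C^2$, with $\ell_0=[1:0]$. The orthogonal projection onto a line $\ell$ is $p_\ell$.
\end{itemize}

\section{Classical results}\label{sec:classical}

As in \cite{HJS}, $K_H^*$ is the representable theory; see \cite[Chapter~XIV]{May}. It is an $H$-homotopy invariant cohomology theory which satisfies the wedge axiom and agrees with that of \cite{Seg} on compact spaces. We use the following three facts.

\begin{enumerate}
\item[(K1)] \emph{The Thom isomorphism} \cite[\S3]{Seg}. If $V$ is a complex $H$-vector bundle over a compact $H$-space $Y$, then multiplication by the Thom class is an isomorphism $K^q_H(Y)\to\tilde K^q_H(\Thom(V))$.
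\item[(K2)] \emph{The projective line} \cite[\S3]{Seg}. The $R(H)$-module $K^0_H(\PP^1)$ is free on $1$ and the class of the tautological line bundle, and $K^1_H(\PP^1)=0$.
\item[(K3)] \emph{The Milnor sequence} \cite{Mil}, a formal consequence of the wedge axiom. If $Y$ is the direct limit of closed $H$-cofibrations $Y_0\subset Y_1\subset\cdots$, there is an exact sequence
\[
0\to{\varprojlim}^1K_H^{q-1}(Y_r)\to K^q_H(Y)\to\varprojlim K^q_H(Y_r)\to0.
\]
The left-hand term vanishes if the maps in its inverse system are surjective.
\end{enumerate}

\section{The special paths and their normal form}\label{sec:paths}

For $\ell\in\PP^1$ and $s\in\R$, define $\lambda_\ell^s\in PG$ by
\[
\lambda^s_\ell(t)=e^{\pi ist}p_\ell+e^{-\pi ist}p_{\ell^\perp},
\]
and put $\lambda_\ell=\lambda_\ell^1$, a path from $1$ to $-1$. We have
\begin{equation}\label{eq:rules}
\lambda_\ell^s\lambda_\ell^{s'}=\lambda_\ell^{s+s'},\qquad
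\lambda_{\ell^\perp}^s=\lambda_\ell^{-s},\qquad
g\lambda_\ell^sg^{-1}=\lambda_{g\ell}^s\quad(g\in G).
\end{equation}
Let $X_0=E_0=\{1\}$, and for $k\ge1$ let
\[
X_k=\{\lambda_{\ell_1}\cdots\lambda_{\ell_k}\mid \ell_j\in\PP^1\},\qquad
E_k=\{\lambda_{\ell_1}\cdots\lambda_{\ell_{k-1}}\lambda_{\ell_k}^s\mid \ell_j\in\PP^1,\ s\in I\}.
\]
These are compact $G$-subspaces of $PG$. The members of the $E_k$ are the \emph{special paths}. Paths in $X_k$ end at $(-1)^k$, and by \eqref{eq:rules} we have $X_k^{-1}=X_k\subset X_{k+2}$. Since $\lambda_\ell^s=\lambda_\ell\lambda_{\ell^\perp}^{1-s}$, we also have
\begin{equation}\label{eq:nest}
X_k\subset E_k=X_{k-1}E_1\subset X_kE_1=E_{k+1}\qquad(k\ge1).
\end{equation}

Every special path is a finite sum $\sum_\mu A_\mu e^{\pi i\mu t}$ with real \emph{frequencies} $\mu$ and matrix coefficients $A_\mu$. The coefficients are determined by the path, because distinct exponentials are linearly independent on $I$.

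The next lemma and the case $s=1$ of Lemma~\ref{lem:normal} are a known factorization theorem; see \cite[Theorem~2]{Haa}. We include the standard proof by extreme coefficients.

\begin{lemma}\label{lem:factor}
For all $r\ge0$ we have $X_{2r}=\Omega_{\poly,r}G$.
\end{lemma}

\begin{proof}
We show that $X_k$ consists of all $f\in PG$ of the form $\sum A_me^{\pi imt}$ with $m\in\{-k,-k+2,\dots,k\}$. Members of $X_k$ clearly have this form. For the converse we use induction on $k$, the case $k=0$ being trivial. If $k\geq 1$, the terms of frequency $\pm2k$ in the identities $\det f=1$ and $ff^*=1$ give
\[
\det A_k=\det A_{-k}=0,\qquad A_kA_{-k}^*=0 .
\]
Hence there is a line $\ell$ with $\im A_{-k}^*\subset\ell\subset\ker A_k$. The coefficients of $f\lambda_\ell$ at the frequencies $k+1$ and $-k-1$ are $A_kp_\ell=0$ and $A_{-k}p_{\ell^\perp}=0$. By induction $f\lambda_\ell\in X_{k-1}$, so $f=(f\lambda_\ell)\lambda_{\ell^\perp}\in X_k$.
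\end{proof}

Call a sequence of lines $(\ell_1,\dots,\ell_k)$ \emph{reduced} if no two consecutive lines are orthogonal.

\begin{lemma}\label{lem:normal}
Let $\gamma=\lambda_{\ell_1}\cdots\lambda_{\ell_{k-1}}\lambda_{\ell_k}^s$, where $k\ge1$ and $s\in I$.
\begin{enumerate}
\item If $s=0$ or the sequence of lines is not reduced, then $\gamma\in E_{k-1}$. If $s=1$ and the sequence is not reduced, then $\gamma\in X_{k-2}$.
\item If $s>0$ and the sequence is reduced, then $\gamma\notin E_{k-1}$, and $\gamma$ determines $s$ and $\ell_1,\dots,\ell_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\lambda_\ell^0=1$ and $\lambda_\ell\lambda_{\ell^\perp}^s=\lambda_\ell^{1-s}$.

For (2), expand the product. The highest frequency is $k-1+s$, and its coefficient is $p_{\ell_1}\cdots p_{\ell_k}$. As the sequence is reduced, each $p_{\ell_j}$ is injective on $\ell_{j+1}$, so this coefficient is nonzero and has kernel $\ell_k^\perp$. Paths in $E_{k-1}$ have no frequency above $k-1$, so $\gamma\notin E_{k-1}$. Moreover $\gamma$ determines $s$ and $\ell_k$. Cancel the last factor and repeat.
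\end{proof}

\section{Attaching maps and Thom spaces}\label{sec:thom}

We now parametrize the reduced sequences, in the manner of Bott and Samelson \cite{BS}. Let $\theta=\diag(\zeta,\zeta^{-1})\in T$ act on $\C$ by $\theta\cdot b=\zeta^{-2}b$, and let $D\subset\C$ be the closed unit disc. For $b\in D$ put
\[
d(b)=\begin{pmatrix}\sqrt{1-|b|^2}&-\bar b\\ b&\sqrt{1-|b|^2}\end{pmatrix}\in G,
\qquad\text{so that}\qquad \theta\, d(b)\,\theta^{-1}=d(\theta\cdot b).
\]
The map $b\mapsto d(b)\ell_0=[\sqrt{1-|b|^2}:b]$ sends the boundary circle to $\ell_0^\perp$, and sends the open disc bijectively onto $\PP^1\setminus\{\ell_0^\perp\}$.

For $k\ge1$ let $B_k=G\times_TD^{k-1}$, a bundle of polydiscs over $\PP^1$. Let $\partial B_k$ be the subspace where some $|b_j|=1$; thus $B_1=\PP^1$ and $\partial B_1=\emptyset$. To a point $x=[g,b_1,\dots,b_{k-1}]$ of $B_k$ we associate the lines
\[
\ell_j=g\,d(b_1)\cdots d(b_{j-1})\,\ell_0\qquad(1\le j\le k),
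\]
which do not depend on the representative of $x$. They define a continuous $G$-map
\[
\Phi_k\colon B_k\times I\to E_k,\qquad \Phi_k(x,s)=\lambda_{\ell_1}\cdots\lambda_{\ell_{k-1}}\lambda_{\ell_k}^s.
\]

\begin{proposition}\label{prop:attach}
As $G$-spaces:
\begin{enumerate}
\item for $k\ge1$, $E_k$ is obtained from $E_{k-1}$ by attaching $B_k\times I$ along $C_k=(\partial B_k\times I)\cup(B_k\times\{0\})$;
\item for $k\ge2$, $X_k$ is obtained from $X_{k-2}$ by attaching $B_k$ along $\partial B_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\ell_{j+1}=\ell_j^\perp$ exactly when $|b_j|=1$. Each reduced sequence comes from exactly one point of $B_k\setminus\partial B_k$: the line $\ell_1$ determines $gT$, and once $g$ is chosen, the lines $\ell_2,\ell_3,\dots$ determine $b_1,b_2,\dots$ in turn. By Lemma~\ref{lem:normal}, therefore, $\Phi_k$ maps $C_k$ into $E_{k-1}$ and maps the complement of $C_k$ bijectively onto $E_k\setminus E_{k-1}$. The induced map
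\[
E_{k-1}\cup_{C_k}(B_k\times I)\to E_k
\]
is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. This proves (1). The same argument applied to $\Phi_k(\,\cdot\,,1)\colon B_k\to X_k$ proves (2), since $X_{k-2}\subset E_{k-1}$.
\end{proof}

Part (2) recovers the Thom spaces of \cite[\S4]{HJS}, and from them the $K$-theory is computed as it is there.

\begin{theorem}\label{thm:poly}
Let $H$ be a closed subgroup of $G$. Restriction gives an isomorphism $K_H^q(\Omega_{\poly}G)\cong\varprojlim K^q_H(\Omega_{\poly,r}G)$. This module is isomorphic to $\prod_{r=0}^\infty R(H)$ for even $q$, and is zero for odd $q$.
\end{theorem}

\begin{proof}
Recall that $\Omega_{\poly,r}G=X_{2r}$, and let $r\ge1$. Radial scaling gives $\partial B_{2r}$ an equivariant collar in $B_{2r}$, so $X_{2r-2}\subset X_{2r}$ is a $G$-cofibration by Proposition~\ref{prop:attach}(2). Its quotient is
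\[
X_{2r}/X_{2r-2}\cong B_{2r}/\partial B_{2r}\cong\Thom(G\times_T\C^{2r-1}).
\]
By (K1) and (K2), $K^q_H(X_{2r},X_{2r-2})$ is $R(H)^2$ for even $q$ and zero for odd $q$. Since $X_0$ is a point, induction with the long exact sequence of the pair shows that $K^1_H(X_{2r})=0$ and that
\begin{equation}\label{eq:ses}
0\to R(H)^2\to K^0_H(X_{2r})\to K^0_H(X_{2r-2})\to0
\end{equation}
is a split exact sequence of free modules. Successive choices of splittings identify the inverse system $K^0_H(X_{2r})$ with the system of coordinate projections $R(H)^{2r+1}\to R(H)^{2r-1}$. These are surjective, and their limit is a countably infinite product of copies of $R(H)$. Now apply (K3).
\end{proof}

\section{The $G$-homotopy equivalence $\Omega_{\poly}G\to\Omega G$}\label{sec:equiv}

The homotopy inverse is made from two ingredients: a contraction of the special paths, and a map which replaces each path by a special path with the same endpoint.

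\begin{proposition}\label{prop:contract}
There are $G$-homotopies $c_u\colon E_k\to E_k$ $(u\in I)$, compatible with the inclusions $E_{k-1}\subset E_k$, such that $c_0$ is the identity and $c_1$ is the constant map to $1$.
\end{proposition}

\begin{proof}
Radial projection from the point $(0,2)\in\C^{k-1}\times\R$ retracts the convex set $D^{k-1}\times I$ onto $(\partial (D^{k-1})\times I)\cup(D^{k-1}\times\{0\})$. This retraction and the straight-line homotopy to it commute with $T$, so they give a strong $G$-deformation retraction of $B_k\times I$ onto $C_k$. By Proposition~\ref{prop:attach}(1) we obtain one of $E_k$ onto $E_{k-1}$.

On $E_k$, let $c_u$ be the identity for $u\le2^{-k}$. Then, for $j=k,k-1,\dots,1$ in turn, perform the deformation of $E_j$ onto $E_{j-1}$ during the interval $[2^{-j},2^{-j+1}]$. The first of these deformations fixes $E_{k-1}$ pointwise, which gives the compatibility.
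\end{proof}

The space $E_1$ consists of the paths $t\mapsto\exp(t\xi)$ with $\xi\in\mathfrak{su}(2)$ of operator norm at most $\pi$. Thus for $a\in G\setminus\{-1\}$ exactly one path in $E_1$ ends at $a$, namely
\[
\sigma(a)\colon t\mapsto\exp(t\log a),
\]
where $\log$ is the principal logarithm. The map $\sigma\colon G\setminus\{-1\}\to E_1$ is continuous and equivariant.

\begin{lemma}\label{lem:move}
Let $k\ge1$, and let $\gamma\in E_k$ end at $a$.
\begin{enumerate}
\item If $\epsilon=\pm1$ and $a,a'\in G\setminus\{-\epsilon\}$, then $\gamma\,\sigma(\epsilon a)^{-1}\sigma(\epsilon a')$ lies in $E_{k+1}$ and ends at $a'$.
\item If $\gamma'\in E_k$ also ends at $a$, then $\gamma'\gamma^{-1}\in X_{2k}$. In particular $E_k\cap\Omega G\subset X_{2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon=\pm1$ satisfy $a\ne-\epsilon$, and take $j\in\{k-1,k\}$ with $(-1)^j=\epsilon$. By \eqref{eq:nest}, $\gamma=xy$ with $x\in X_j$ and $y\in E_1$. As $y$ ends at $\epsilon a\neq-1$, we have $y=\sigma(\epsilon a)$. So the path in (1) is $x\,\sigma(\epsilon a')\in X_jE_1\subset E_{k+1}$, which ends at $a'$. In (2) we likewise have $\gamma'=x'\sigma(\epsilon a)$ with $x'\in X_j$, so $\gamma'\gamma^{-1}=x'x^{-1}\in X_{2j}\subset X_{2k}$. The last assertion is the case $\gamma=1$.
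\end{proof}

Part (1) lets us drag the endpoint of a special path along an arbitrary path in $G$, using $\epsilon=1$ away from $-1$ and $\epsilon=-1$ away from $1$. The next proof does this continuously. It is Hurewicz's construction of a lifting function \cite{Hur}, for a cover by two sets.

\begin{proposition}\label{prop:lift}
There is a continuous $G$-map $L\colon PG\to PG$ which preserves endpoints, fixes the constant path, and maps some neighbourhood of each point of $PG$ into one of the spaces $E_k$.
\end{proposition}

\begin{proof}
Given $\gamma\in PG$, put $\gamma(t)=\gamma(1)$ for $t\ge1$, and let $h(t)=\tr\gamma(t)\in[-2,2]$. The number
\[
\delta=\min_{t,t'\in I}\max\bigl(|t-t'|,\ \tfrac12-|h(t)-h(t')|\bigr)
\]
is positive by compactness, and $h$ varies by at most $\frac12$ on any interval of length $\delta$. For $n\ge0$ put
\[
t_n=n\delta,\qquad m_n=t_n+\delta\min\bigl(1,\max(0,h(t_n))\bigr)\in[t_n,t_{n+1}].
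\]
The numbers $\delta$, $t_n$ and $m_n$ are continuous, conjugation-invariant functions of $\gamma$. Define
\begin{align*}
y_n^+&=\begin{cases}\sigma(\gamma(t_n))^{-1}\,\sigma(\gamma(m_n))&\text{if }h(t_n)\ge0,\\ 1&\text{if }h(t_n)\le0,\end{cases}\\
y_n^-&=\begin{cases}\sigma(-\gamma(m_n))^{-1}\,\sigma(-\gamma(t_{n+1}))&\text{if }h(t_n)\le1,\\ 1&\text{if }h(t_n)\ge1.\end{cases}
\end{align*}
Here $\sigma$ is never evaluated at $-1$. Indeed, on $[t_n,t_{n+1}]$ we have $h\ge-\frac12$ if $h(t_n)\ge0$, and $h\le\frac32$ if $h(t_n)\le1$. The cases agree where they overlap, because $m_n=t_n$ if $h(t_n)\le0$, and $m_n=t_{n+1}$ if $h(t_n)\ge1$. Thus $y_n^\pm$ are continuous equivariant functions of $\gamma$, equal to $1$ when $t_n\ge1$. Set
\[
L(\gamma)=y_0^+y_0^-\,y_1^+y_1^-\cdots .
\]
By Lemma~\ref{lem:move}(1) and induction, starting from $1\in E_1$, the product of the first $2n$ factors lies in $E_{2n+1}$ and ends at $\gamma(t_n)$. On the open set where $\delta>1/n$, all later factors are $1$. So on this set $L$ is continuous, preserves endpoints and takes values in $E_{2n+1}$. These open sets cover $PG$. Finally, if $\gamma$ is constant then every factor is $1$.
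\end{proof}

\begin{theorem}\label{thm:equiv}
The inclusion $\iota\colon\Omega_{\poly}G\to\Omega G$ is a $G$-homotopy equivalence.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lift} and Lemma~\ref{lem:move}(2), each point of $\Omega G$ has a neighbourhood in $\Omega G$ which $L$ maps into some $X_{2k}$. Hence $L$ restricts to a continuous $G$-map $\rho\colon\Omega G\to\Omega_{\poly}G$. Both of the required homotopies are given by the formula
\begin{equation}\label{eq:homotopy}
F_u(f)=L(c_uf)\,(c_uf)^{-1}f,
\end{equation}
where $c_u$ is a contraction, with $c_0f=f$ and $c_1f=1$. Since $L$ preserves endpoints, $F_u(f)$ is a loop whenever $f$ is. Also $F_0(f)=L(f)$ and $F_1(f)=f$.

First take the contraction $(c_uf)(t)=f((1-u)t)$ of $PG$. Then \eqref{eq:homotopy} is a $G$-homotopy from $\iota\rho$ to the identity of $\Omega G$.

Next take the contraction of Proposition~\ref{prop:contract}. Fix $r$. As $E_{2r}$ is compact, $L(E_{2r})\subset E_N$ for some $N>2r$. If $f\in X_{2r}$, then $c_uf\in E_{2r}$, so $L(c_uf)(c_uf)^{-1}\in X_{2N}$ by Lemma~\ref{lem:move}(2). Thus \eqref{eq:homotopy} defines a continuous map $X_{2r}\times I\to X_{2N+2r}$. These maps are compatible as $r$ varies, and $\Omega_{\poly}G\times I=\varinjlim(X_{2r}\times I)$ because $I$ is compact Hausdorff. They therefore form a $G$-homotopy from $\rho\iota$ to the identity of $\Omega_{\poly}G$.
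\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $G$-homotopy equivalence is an $H$-homotopy equivalence, so Theorem~\ref{thm:equiv} gives the first isomorphism. Theorem~\ref{thm:poly} gives the other two.
\end{proof}

We also recover the description by Weyl invariants given in \cite{HJS}.

\begin{corollary}
Restriction from $G$ to $T$ is an isomorphism $K_G^*(\Omega G)\cong K_T^*(\Omega G)^W$.
\end{corollary}

\begin{proof}
The Thom classes and the basis in (K2) are compatible with restriction. Hence the bases of the modules $K^0_G(X_{2r})$ obtained by splitting \eqref{eq:ses} restrict to bases of the modules $K^0_T(X_{2r})$, and $W$ fixes the restricted classes. In these bases, restriction is the natural map $\prod R(G)\to\prod R(T)$, and $W$ acts on each factor separately. The claim follows from $R(G)=R(T)^W$.
\end{proof}

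\end{document}
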